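\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\EXP{{\mathbb E}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\spt{\operatorname{spt}}
\def\dist{\operatorname{dist}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\qed{\hfill$\Box$\smallskip}

\begin{document}
\title{On the measure of Voronoi cells without a density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Draw $n$ independent points from an arbitrary probability measure $\mu$ on $\R^d$ and consider $n$ times the $\mu$-measure of the Voronoi cell with nucleus $x$. When $\mu$ has a density, Devroye, Gy\"orfi, Lugosi and Walk showed that this quantity has a limit $Z_d$ whose law depends only on $d$. We find all the limits that can occur without a density. At $\mu$-almost every $x$, the only possibilities are $Z_1,\ldots,Z_d$, and each of them does occur. We prove that the limit is $Z_d$ if and only if the magnifications of $\mu$ at $x$ converge to Lebesgue measure. We also show that convergence of just two moments forces $\mu$ to have a flat tangent measure, and so fails for regular fractals of non-integer dimension.
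\end{abstract}

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R^d$ and let $X_1,\ldots,X_n$ be an independent sample from $\mu$. No assumption is made on $\mu$. The Voronoi cell of $X_1$ is
\[
S_1=\{y\in\R^d: |y-X_1|\le |y-X_i| \text{ for all } i\}~,
\]
so that ties go to $X_1$. We study $V_n=n\mu(S_1)$ given $X_1=x$, that is, with $X_1$ replaced by the fixed point $x$.

Devroye, Gy\"orfi, Lugosi and Walk \cite{DGLW} proved that if $\mu$ has a density, then for $\mu$-almost all $x$ the first two moments of $V_n$ tend to $1$ and to a constant $\alpha(d)$, and $V_n$ has a limit law that depends only on $d$. This raises two questions: which limits are possible for other measures, and for exactly which measures does that limit law appear? Theorems \ref{thm:class} and \ref{thm:iff} answer both. Theorem \ref{thm:rect} identifies the limit for every rectifiable measure. Theorem \ref{thm:helix} shows that convergence does not force all tangent measures to be flat.

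We write $B_{x,r}$ and $B^\circ_{x,r}$ for the closed and open balls, $\lambda$ for Lebesgue measure, and $\spt\nu$ for the support of $\nu$.

\subsubsection*{Related work}

The moments of the typical Poisson--Voronoi cell go back to Gilbert \cite{Gil}. The theorems of \cite{DGLW} were extended by Gibbs and Chen \cite{GC} to other functionals and to the cell containing a given point, and by Chen and Han \cite{CH} to catchment areas of higher order. Both papers assume a density. Penrose and Yukich \cite{PY} prove limit theorems for stabilizing functionals of samples with a density on a manifold, and Theorem \ref{thm:rect} is in that spirit. We know of no earlier necessary conditions for convergence.

Theorem \ref{thm:class} is an analogue of Marstrand's theorem \cite{Mar} that densities exist only in integer dimensions. We use the tangent measures of Preiss \cite{Pre}, the microsets of Furstenberg \cite{Fur}, and the cone argument of Stone \cite{Sto}. Steps 6 and 7 in the proof of Proposition \ref{prop:rigid} adapt Marstrand's barycenter argument and the analyticity argument of Kirchheim and Preiss \cite{KP}. Those arguments concern measures for which all balls of equal radius centered in the support have equal mass. Our hypothesis does not supply this property, and most of the work goes into recovering it.

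\section{Results}

Add the origin to a Poisson process of unit intensity in $\R^k$, and let $Z_k$ be the volume of the Voronoi cell of the origin. Put $\alpha(k)=\EXP Z_k^2$. The limit found in \cite{DGLW} is $Z_d$. By Fubini's theorem and scaling,
\[
\EXP Z_k^j=j!\,h_{j,k}~,\qquad
h_{j,k}=\lambda^{\otimes j}\Big\{(y_1,\ldots,y_j)\in(\R^k)^j:\lambda\Big(\bigcup_l B_{y_l,|y_l|}\Big)\le1\Big\}~.
\]
Since $h_{j,k}\le h_{1,k}^j=1$, these moments determine the law of $Z_k$.

For a Radon measure $\nu$ let $\nu_{x,r}(A)=\nu(x+rA)$. Convergence of Radon measures is against continuous functions of compact support. A \emph{tangent measure} of $\nu$ at $x$ is a nonzero limit of $c_i\nu_{x,r_i}$ with $c_i>0$ and $r_i\to0$. A measure is \emph{$k$-flat} if it is a positive multiple of Lebesgue measure on a $k$-dimensional linear subspace.

\begin{theorem}\label{thm:class}
Let $\mu$ be any probability measure on $\R^d$. The following hold for $\mu$-almost all $x$.
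\begin{itemize}
\item[(i)] If $\EXP[V_n\mid X_1=x]$ and $\EXP[V_n^2\mid X_1=x]$ both have finite limits, then there is $k\in\{1,\ldots,d\}$ such that the limits are $1$ and $\alpha(k)$, and $\mu$ has a $k$-flat tangent measure at $x$.
\item[(ii)] If $V_n$ converges in distribution given $X_1=x$, then the limit is $Z_k$ for some $k\in\{1,\ldots,d\}$, and
\[
2^k=\liminf_{r\to0}\frac{\mu(B_{x,2r})}{\mu(B_{x,r})}~.
\]
\end{itemize}
\end{theorem}

Call $x\in\spt\mu$ a \emph{uniform point} if $\mu_{x,r}/\mu(B_{x,r})\to\lambda/\lambda(B_{0,1})$ as $r\to0$. The next theorem replaces the density assumption of \cite{DGLW} by a necessary and sufficient condition.

\begin{theorem}\label{thm:iff}
Let $\mu$ be any probability measure on $\R^d$. For $\mu$-almost all $x$, the variable $V_n$ converges in distribution to $Z_d$ given $X_1=x$ if and only if $x$ is a uniform point. In that case all moments converge.
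\end{theorem}

A Lebesgue point at which a density is positive is a uniform point. There are also singular measures for which almost every point is uniform: see Freedman and Pitman \cite{FP} for $d=1$, and take products for $d>1$. On the real line the two theorems settle the problem completely: for $\mu$-almost all $x$, a limit law exists if and only if $x$ is uniform.

\section{Some measures of lower dimension}

Suppose that $\mu(B_{x,r})/r^s$ is bounded away from $0$ and $\infty$ for $x\in\spt\mu$ and $r\le1$, where $s$ is not an integer. The Cantor distribution is an example. Then no tangent measure is flat. By Theorem \ref{thm:class}, at $\mu$-almost every $x$ there is no limit law, and at least one of the first two moments fails to converge.

In contrast, every $Z_k$ is attained. A set is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it, up to a null set of the Hausdorff measure ${\cal H}^k$.

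\begin{theorem}\label{thm:rect}
Let $1\le k\le d$, let $E$ be a $k$-rectifiable Borel set, and suppose that $\mu|_E$ is absolutely continuous with respect to ${\cal H}^k$. Then for $\mu$-almost all $x\in E$, given $X_1=x$, the variable $V_n$ converges to $Z_k$ in distribution and with all moments.
\end{theorem}

The behavior of $\mu$ outside $E$ is unrestricted, so the theorem covers arbitrary mixtures of pieces of different dimensions.

\section{On the flatness of tangent measures}

In view of the results above, it is natural to conjecture that a limit law can exist only where all tangent measures are flat. This is false.

\begin{theorem}\label{thm:helix}
There is a probability measure $\mu$ on $\R^3$ such that, for $\mu$-almost all $x$, the variable $V_n$ converges in distribution to $Z_1$ given $X_1=x$, and yet arc length on a circular helix is a tangent measure of $\mu$ at $x$.
\end{theorem}

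We do not obtain a necessary and sufficient geometric condition for the limit $Z_k$ when $k<d$.

\section{Proofs}

We first collect the tools. Let $\sigma$ be a Radon measure and $E$ a Borel set. Then $\sigma$-almost every $x\in E$ is a $\sigma$-density point of $E$ \cite[Corollary 2.14]{Mat} at which $\sigma$ has a tangent measure \cite[Theorem 2.5]{Pre}. We call such points \emph{typical} for $E$. At a typical point, $\liminf_{r\to0}\sigma(B_{x,6r})/\sigma(B_{x,r})<\infty$, and the part of $\sigma$ outside $E$ vanishes in every convergent sequence $c_i\sigma_{x,r_i}$ with $r_i\to0$.

Almost-everywhere statements are proved by contradiction on a compact set $G$ of positive measure. By Egorov's theorem, the limits under discussion may be taken to be uniform on $G$. At an atom $V_n\to\infty$, so we may assume that $x$ is not an atom and that $G$ contains none.

For a given $x$, write
\[
D_y=B^\circ_{y,|y-x|}~,\qquad I_z(x)=\{y:\mu(D_y)\le z\}~,
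\]
\[
H_j(x,z)=\mu^{\otimes j}\{(y_1,\ldots,y_j):\mu(D_{y_1}\cup\cdots\cup D_{y_j})\le z\}~.
\]
Thus $H_1(x,z)=\mu(I_z(x))$ and $H_j\le H_1^j$. For $0<z<1$ let $u_z(y)=\sup\{r\ge0:\mu(B^\circ_{y,r})\le z\}$. Then $y\in I_z(x)$ if and only if $|x-y|\le u_z(y)$, and
\[
\mu(B^\circ_{y,u_z(y)})\le z\le\mu(B_{y,u_z(y)})~.
\]

Partition $\R^d\setminus\{0\}$ into finitely many cones with nonempty interiors and angular diameters at most $\pi/6$. Let $\gamma$ be twice their number. If $y-x$ and $y'-x$ lie in the same cone and $|y'-x|\le|y-x|$, then
\begin{equation}\label{cone}
|y-y'|\le|y-x|-|y'-x|/3~,
\end{equation}
and in particular $y'\in D_y$. Hence, by the Cauchy--Schwarz inequality over the cones,
\begin{equation}\label{cone2}
\mu(A)^2\le\gamma\int_A\mu(A\cap D_y)\,\mu(dy)\qquad\text{for Borel sets } A\not\ni x~.
\end{equation}
It follows that $\mu(I_z(x)\setminus\{x\})\le\gamma z$ for all $x$.

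As in \cite{DGLW},
\[
\EXP[V_n^j\mid X_1=x]=n^j\int(1-z)^{n-1}H_j(x,dz)~.
\]
When $x$ is not an atom, $H_j\le(\gamma z)^j$, so this moment is at most $j!\gamma^j$. Convergence in distribution is therefore equivalent to convergence of all moments. By Karamata's Tauberian theorem \cite[Section XIII.5]{Fel},
\begin{equation}\label{kar}
\EXP[V_n^j\mid X_1=x]\to m_j\quad\Longleftrightarrow\quad \lim_{z\to0}\frac{H_j(x,z)}{z^j}=\frac{m_j}{j!}~.
\end{equation}
Finally, for a closed ball $A$ put $\Phi_x(A)=\bigcup_{y\in A}B_{y,|y-x|}$. Then $\Phi_x(B_{x,r})=B_{x,2r}$, and by the definition of $H_j$,
\begin{equation}\label{flower}
\mu(A)^j\le H_j\big(x,\mu(\Phi_x(A))\big)~.
\end{equation}

\begin{lemma}\label{lem:flat}
Let $z_i,r_i\to0$ and suppose that $\nu_i=\mu_{x,r_i}/z_i$ converges to a $k$-flat measure $\nu$, $k\ge1$. Then $\mu(I_{z_i}(x)\cap B_{x,Kr_i})/z_i\to1$ for all large $K$. If also $\limsup H_1(x,z_i)/z_i\le1$, then $H_j(x,z_i)/z_i^j\to h_{j,k}$ for every $j$.
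\end{lemma}

\noindent\emph{Proof.} Spheres centered in $\spt\nu$ are $\nu$-null. So the functions $(y_1,\ldots,y_j)\mapsto\nu_i(\bigcup_l B^\circ_{y_l,|y_l|})$ converge continuously, at every point of $(\spt\nu)^j$, to the same function formed with $\nu$. On $(\spt\nu)^j$ the limit is homogeneous of degree $k$. It equals $1$ on a null set, and is at most $1$ on a bounded set of $\nu^{\otimes j}$-measure $h_{j,k}$. Hence, for large $K$, the tuples in $(B_{x,Kr_i})^j$ contribute $(h_{j,k}+o(1))z_i^j$ to $H_j(x,z_i)$. The other tuples contribute at most $j(\gamma z_i)^{j-1}\mu(I_{z_i}(x)\setminus B_{x,Kr_i})$, which is $o(z_i^j)$ under the extra hypothesis. \qed

The next lemma is a crude form of known results on large cells \cite{HRS}.

\begin{lemma}\label{lem:tail}
$h_{j,k}^{1/j}\to2^{-k}$ as $j\to\infty$.
\end{lemma}

\noindent\emph{Proof.} Taking all $y_l$ in the centered ball of volume $2^{-k}$ gives $h_{j,k}\ge2^{-kj}$. Conversely, let $K$ be the convex hull of $0,y_1,\ldots,y_j$. If $w\in2K$, then $|w|^2\le2\ip{w}{y_l}$ for some $l$, so $2K\subset\bigcup_lB_{y_l,|y_l|}$. If this union has volume at most $1$, then $K$ lies in a fixed ball and $\lambda(K)\le2^{-k}$. By Blaschke's selection theorem, there are $N(\epsilon)$ convex bodies of volume at most $2^{-k}+\epsilon$ such that every such $K$ lies in one of them. Thus $h_{j,k}\le N(\epsilon)(2^{-k}+\epsilon)^j$. \qed

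The last tool disposes of ties.

\begin{lemma}\label{lem:ties}
Every Borel set $A$ of positive measure that contains no atoms has a compact subset $G$ of positive measure such that, for all small $z$ and all $y\in\spt\mu$, we have $\mu(G\cap B_{y,u_z(y)})\le z$.
\end{lemma}

\noindent\emph{Proof.} If $\mu|_A$ vanishes on all spheres, any $G$ will do. Otherwise let $\Sigma$ be a sphere of least dimension with $\mu(A\cap\Sigma)>0$. Take $G\subset A\cap\Sigma$ and fix $x\in\Sigma$. The inequality can fail only if $\partial B_{y,u_z(y)}\supset\Sigma$. In that case $\mu(D_y)\le z$ and $|y-x|$ is at least the radius of $\Sigma$.

Suppose this happens for $z_i\to0$ and $y_i\in\spt\mu$. We may assume that all $y_i-x$ lie in one cone and that either $y_i\to y\ne x$ or $|y_i|\to\infty$. Then $D_{y_i}$ eventually contains a fixed neighborhood of $y$ or, by (\ref{cone}), of $y_1$. This contradicts $\mu(D_{y_i})\to0$. \qed

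\subsection{Proof of Theorem \ref{thm:class}}

We show that convergence of two moments yields a family of magnifications of $\mu$ with a symmetry property, and then that any such family contains a flat measure. Denote the two limits by $m_1(x)$ and $m_2(x)$.

\subsubsection*{The first two moments.}

\begin{lemma}\label{lem:mom}
At almost every $x$ where both limits exist, $m_1(x)\le1$ and $m_2(x)<2$.
\end{lemma}

\noindent\emph{Proof.} Suppose that $m_1>1$ on a set $G$ as in Lemma \ref{lem:ties}. We have
\[
\int_G\frac{H_1(x,z)}{z}\,\mu(dx)=\int\frac{\mu(G\cap B_{y,u_z(y)})}{z}\,\mu(dy)~.
\]
The integrand on the right is at most $1$, and it vanishes for small $z$ when $y\in\spt\mu\setminus G$. By (\ref{kar}) and Fatou's lemma, $\int_Gm_1\,d\mu\le\mu(G)$, a contradiction.

Now suppose that $m_1\le1$ and $m_2\ge2$ on $G$. Since $H_2\le H_1^2$, we have $H_1^2-H_2=o(z^2)$ uniformly on $G$. Let $x_0$ be typical for $G$. Put $B=B_{x_0,r}$ and $\Lambda=\mu(B_{x_0,3r})$, and let $r\to0$ in such a way that $\Lambda=O(\mu(B))$. For $x,y\in B$ we have $D_y\subset B_{x_0,3r}$. Hence, for $x\in B\cap G$,
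\[
\iint_{B\times B}\big[\mu(D_y\cup D_{y'})-\max(\mu(D_y),\mu(D_{y'}))\big]\,d\mu\,d\mu
\le\int_0^\Lambda(H_1^2-H_2)\,dz=o(\Lambda^3)~.
\]
Let $A_y=\{y'\in B\setminus D_y:\mu(D_{y'})\le\mu(D_y)\}$. For $y'\in A_y$ the bracket equals $\mu(D_{y'}\setminus D_y)\ge\mu(D_{y'}\cap A_y)$. By (\ref{cone2}), $\int_B\mu(A_y)^2\mu(dy)=o(\Lambda^3)$, and so $\int_B\mu(A_y)\mu(dy)=o(\Lambda^2)$.

If $yy'$ is a longest side of the triangle $xyy'$, then $y'\in A_y$ or $y\in A_{y'}$. Since $\mu(B\setminus G)=o(\Lambda)$, the triples in $B^3$ with this property have measure $o(\Lambda^3)$. But by symmetry their measure is at least $\mu(B)^3/3$. \qed

\subsubsection*{A symmetric magnification.}

Let $G$ be a compact set of positive measure on which both limits exist, uniformly, with $m_1\le1$ and $\sup_G m_2<2$. By (\ref{kar}) and (\ref{flower}) with $j=2$, there is $\theta>1$ such that, for all $x\in G$ and all small $r$ and $z$,
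\begin{equation}\label{onG}
\theta\mu(B_{x,r})\le\mu(B_{x,2r})~,\qquad H_1(x,z)\le(1+\epsilon(z))z~,
\end{equation}
where $\epsilon(z)\downarrow0$ as $z\downarrow0$.

A \emph{$G$-limit} is a nonzero measure $\nu=\lim c_i\mu_{x_i,r_i}$ with $r_i\to0$ and $c_i(\mu|_{G^c})_{x_i,r_i}\to0$. Every point of $\spt\nu$ is then a limit of points of $(G-x_i)/r_i$. So (\ref{onG}) gives
\begin{equation}\label{R}
\theta\nu(B^\circ_{x,r})\le\nu(B_{x,2r})\qquad\text{for all } x\in\spt\nu,\ r>0~.
\end{equation}

\begin{lemma}\label{lem:sym}
Some $G$-limit $\nu$ satisfies
\begin{equation}\label{S}
\nu(B^\circ_{x,|x-y|})\le\nu(B_{y,|x-y|})\qquad\text{for all } x,y\in\spt\nu~.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The proof is a mass transport argument. Fix $z$ and write $u=u_z$. For a bounded $\phi\ge0$, integrate $\phi(x)-\phi(y)$ over $\{|x-y|\le u(y)\}$. The symmetric part $\{|x-y|\le\min(u(x),u(y))\}$ contributes nothing, so
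\begin{equation}\label{flux}
\iint_{u(x)<|x-y|\le u(y)}(\phi(x)-\phi(y))\,d\mu\,d\mu=\int\phi(x)\big[H_1(x,z)-\mu(B_{x,u(x)})\big]\,\mu(dx)~.
\end{equation}
The bracket is at most $\gamma z$ everywhere and at most $\epsilon(z)z$ on $G$.

Let $x_0$ be typical for $G$, write $B_R=B_{x_0,R}$ and $\Lambda=\mu(B_{3R})$, and consider arbitrarily small $R$ with $\Lambda\le C\mu(B_{R/2})$. Here and below, $C$ denotes constants that depend only on $d$ and $x_0$. Let $\chi$ be a $(1/R)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B_R$ and to $0$ outside $B_{2R}$. For $t\le R$ take $\phi=\chi\,1_{\{u<t\}}$.

On the region of integration in (\ref{flux}), $\phi(x)-\phi(y)$ equals $\chi(x)$ if $u(x)<t\le u(y)$, and $0$ if $u(x)\ge t$. If $u(y)<t$, it is at least $-(t/R)1_{B_{3R}}(x)$. So, with
\[
N(x,z,t)=\mu\{y:u_z(x)<t<|x-y|\le u_z(y)\}~,
\]
we obtain
\begin{equation}\label{flux2}
\int_{B_R}N(x,z,t)\,\mu(dx)\le z\big[\epsilon(z)\Lambda+\gamma\mu(B_{3R}\setminus G)+\gamma\Lambda t/R\big]~.
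\end{equation}

For an integer $L\ge2$ put $r=R/L^3$, $\eta=(\log L)/L$ and
\[
w(x)=1_{G^c}(x)+\int_{L^{-3d-2}\Lambda}^{L\Lambda}\int_0^{Lr}N(x,z,t)\,\frac{dt}{r}\,\frac{dz}{z^2}~.
\]
By (\ref{flux2}) we can choose $R=R_L\le1/L$ so small that $\int_{B_R}w\,d\mu\le C\eta\Lambda$. Let $\beta$ be the measure with density $1+w/\eta$ with respect to $\mu$, and set
\[
\Xi(x)=\frac1{\mu(B_{x,r})}\Big[L^{-3d}\Lambda+\sum_{j=1}^Lj^{-d-2}\beta(B_{x,jr})\Big]~.
\]
The integral of $1/\mu(B_{x,r})$ over a set is at most the number of sets of diameter $r$ needed to cover it. With Fubini's theorem, this gives $\int_{B_{R/2}}\Xi\,d\mu\le C\Lambda$. Hence $\Xi(x_L)\le C$ for some $x_L\in B_{R/2}$.

Let $c_L=1/\mu(B_{x_L,r})$ and $\nu_L=c_L\mu_{x_L,r}$. Then $\nu_L(B_{0,1})=1$, $\nu_L(B_{0,j})\le Cj^{d+2}$ for $j\le L$, and $1\le c_L\Lambda\le CL^{3d}$. Also $c_L\int_{B_{x_L,jr}}w\,d\mu\le Cj^{d+2}\eta\to0$. So a subsequence of $\nu_L$ converges to a $G$-limit $\nu$. Moreover, if $N_L$ and $u^L_z$ are defined from $\nu_L$, rescaling shows that for every $j$,
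\begin{equation}\label{flux3}
\int_{B_{0,j}}\int_{C/L^2}^{L}\int_0^LN_L(x,z,t)\,dt\,\frac{dz}{z^2}\,\nu_L(dx)\to0~.
\end{equation}

Suppose that $p,q\in\spt\nu$ violate (\ref{S}), and let $s=|p-q|$. For some $\delta>0$ there is a nondegenerate compact interval of values $z$ with
\[
\nu(B_{q,s+3\delta})<z<\nu(B^\circ_{p,s-5\delta})~.
\]
For these $z$, for large $L$, and for $x\in B_{p,\delta}$ and $y\in B_{q,\delta}$, we have $u^L_z(x)\le s-4\delta$ and $s-2\delta\le|x-y|\le s+2\delta\le u_z^L(y)$. Thus $N_L(x,z,t)\ge\nu_L(B_{q,\delta})$ for $s-4\delta<t<s-2\delta$. This contradicts (\ref{flux3}). \qed

\subsubsection*{From symmetry to flatness.}

A family of nonzero Radon measures is \emph{stable} if it is invariant under the maps $\nu\mapsto c\nu_{x,r}$ and contains every nonzero limit of its members. Property (\ref{S}) passes to limits, so by a diagonal argument the $G$-limits that satisfy it form a stable family.

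\begin{proposition}\label{prop:rigid}
Let $\C$ be a nonempty stable family whose members satisfy (\ref{R}), with a common $\theta>1$, and (\ref{S}). Then $\C$ contains a $k$-flat measure for some $k\ge1$.
\end{proposition}

\noindent\emph{Proof.} For a member $\nu$ write $S=\spt\nu$ and $f_x(r)=\nu(B_{x,r})$.

\medskip\noindent\emph{Step 1. Reduction of the dimension.}
Let $k$ be the least dimension of an affine subspace that carries a member. By (\ref{R}) members have no atoms, so $k\ge1$. Fix such a subspace, identify it with $\R^k$, and keep only the members that it carries. From now on we work in $\R^k$, where \emph{no member is carried by a hyperplane}.

If members converge on an open set to a measure $\sigma$, then the tangent measures of $\sigma$ are members. So $\sigma$ charges no sphere, since a tangent measure at a typical point of a sphere is carried by a hyperplane. In particular each $f_x$ is continuous, and (\ref{S}) becomes
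\begin{equation}\label{S2}
f_x(|x-y|)=f_y(|x-y|)\qquad\text{for } x,y\in S~.
\end{equation}

\medskip\noindent\emph{Step 2. Compactness.}
We claim that $f_x(2r)/f_x(r)$ is bounded, uniformly over members, $x\in S$ and $r>0$. If not, split $[r,2r]$ into a slowly growing number of equal parts, select the part on which $f_x$ grows by the largest factor, and rescale. This gives members $\nu_i$ and numbers $\delta_i\to0$ with
\[
0\in\spt\nu_i~,\qquad\nu_i(B_{0,1})=1~,\qquad\nu_i(B_{0,1-\delta_i})\to0~.
\]
Along a subsequence, $\nu_i|_{B_{0,1}}$ converges to a probability measure on the unit sphere. A point $y$ of its support is a limit of points $y_i\in\spt\nu_i\cap B_{0,1}$, and $\nu_i(B_{y_i,|y_i|})\le1$ by (\ref{S2}). So a further subsequence of $\nu_i$ converges on $B^\circ_{y,1/2}$ to a measure that charges the sphere. This contradicts Step 1.

Consequently the members with $0\in S$ and $f_0(1)=1$ form a compact set, and when members converge to a member, their supports converge locally in the Hausdorff sense. Two further facts follow.

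(a) \emph{A $C^1$ function that is constant on a relatively open subset of $S$ has zero gradient there.} Otherwise a tangent measure would be carried by a hyperplane.

(b) \emph{If an open set $U$ meets $S$, then some point of $S\cap U$ is interior to the convex hull of $S\cap U$.} Otherwise every point of $S\cap U$ has a unit outer normal to this hull. Cover the unit sphere by finitely many closed sets of diameter $\epsilon$. The points with a normal in a given one of these sets form a relatively closed subset of $S\cap U$, and one of these subsets has nonempty relative interior. On it, $|\ip{y'-y}{e}|\le\epsilon|y'-y|$ for a fixed unit vector $e$. Taking a tangent measure there and letting $\epsilon\to0$ produces a member carried by a hyperplane.

By compactness and Zorn's lemma, we may assume that $\C$ has no proper nonempty stable subfamily. For a member $\nu$ and $x\in S$, the nonzero limits of $c_i\nu_{x_i,r_i}$ with $x_i\to x$ and $r_i\to0$ form such a subfamily, so they make up all of $\C$. Let $\D$ be the set of vectors $v$ such that $0$ and $v$ both lie in the support of some member. It is a closed cone that contains $S-S$ for every member. By what was just said:

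(c) \emph{For every member, every $x\in S$ and every nonzero $v\in\D$, there are distinct $a,b\in S$ arbitrarily close to $x$ such that the direction of $b-a$ is arbitrarily close to that of $v$.}

\medskip\noindent\emph{Step 3. Supports are steady.}
Call a nonempty closed set $T$ \emph{$v$-steady} if for all $x\in T$ and $r>0$ there is $w\in T$ with
\[
r\le|w-x|\le2r\qquad\text{and}\qquad\ip{w-x}{v}\le0~.
\]
We show that $S$ is $v$-steady for all $v\in\D$. By (\ref{R}) there is $w_0\in S$ with $s=|w_0-x|\in[r,2r]$, which settles the case $v=0$. Let $v\neq0$ and suppose that $\ip{w-x}{v}>0$ for all $w\in S\cap\partial B_{x,s}$. Then for some $\eta>0$ we have $\ip{w-x}{v}\ge\eta$ on the compact set
\[
W=\{w\in S: s-\eta\le|w-x|\le s+\eta\}~.
\]
By (c) there are $a\in S$ and an open set $U$ meeting $S$, both within distance $\eta/4$ of $x$, such that $|w-b|<|w-a|$ for all $w\in W$ and $b\in U$. By (b), choose $b\in S\cap U$ interior to the convex hull of $S\cap U$.

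Let $t=|w_0-a|$ and let $w$ be a point of $S\cap B_{a,t}$ farthest from $b$. Then $|w-a|\le t$ and $|w-b|\ge|w_0-b|$, so $w\in W$. By the choice of $b$, some $b'\in S\cap U$ satisfies $|w-b|<|w-b'|<|w-a|$. Since $b'$ is in the support, (\ref{S2}) gives the contradiction
\[
f_a(t)\le f_b(|w-b|)=f_w(|w-b|)<f_w(|w-a|)=f_a(|w-a|)\le f_a(t)~.
\]

\medskip\noindent\emph{Step 4. Finding a line.}
A \emph{microset} of a closed set $T$ is a local Hausdorff limit of sets $(T-x_i)/r_i$ with $x_i\in T$ and $r_i>0$. A microset of a microset of $T$ is a microset of $T$, and steadiness passes to microsets. For a member $\sigma$ with $0\in\spt\sigma$, call $T$ \emph{$\sigma$-steady} if it is $v$-steady for all $v\in\spt\sigma$. We prove two claims.

(d) \emph{Let $T$ be $\sigma$-steady, let $a\in\spt\sigma$ be nonzero, and suppose that $0\in T\subset\{w:\ip{w}{a}\ge0\}$. If $\sigma'$ is a tangent measure of $\sigma$ at $a$, then $T\cap a^\perp$ is $\sigma'$-steady.}

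Indeed, for $v\in\spt\sigma'$ there are $\epsilon_i\downarrow0$ and $v_i\to v$ with $a+\epsilon_iv_i\in\spt\sigma$. Given $x\in T\cap a^\perp$ and $r>0$, choose $w_i\in T$ with $r\le|w_i-x|\le2r$ and
\[
\ip{w_i-x}{a}+\epsilon_i\ip{w_i-x}{v_i}\le0~.
\]
The first term is nonnegative. So it tends to $0$, and $\ip{w_i-x}{v_i}\le0$. Any limit point of $w_i$ is the required point.

(e) \emph{Every $\sigma$-steady set $T$ has a microset that contains a line.}

We use induction on the dimension of a linear subspace $L\supset T$. Dimension $0$ cannot occur, since a steady set has more than one point. As $\sigma$ is not carried by a hyperplane, some $a\in\spt\sigma$ is not orthogonal to $L$.

Suppose first that there is $c>0$ such that
\begin{equation}\label{descent}
\text{for all $x\in T$ and $r>0$, some $w\in T\cap B_{x,r}$ has $\ip{w-x}{a}\le-cr$}~.
\end{equation}
Iterate this with a fixed $r$, let $r\to0$, and apply the Arzel\`a--Ascoli theorem. We obtain a Lipschitz curve in $T$ along which $\ip{\cdot}{a}$ decreases at rate at least $c$. At a point of differentiability, a microset of $T$ contains the tangent line.

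Otherwise (\ref{descent}) fails for $c=1/i^2$ at some $x_i$ and $r_i$. A subsequence of $(T-x_i)/(r_i/i)$ then converges to a microset $T'\subset L\cap\{w:\ip{w}{a}\ge0\}$. By (d) and the induction hypothesis in $L\cap a^\perp$, a microset of $T'\cap a^\perp$ contains a line. It lies in a microset of $T$, and (e) follows.

\medskip\noindent\emph{Step 5. What a line gives.}
Suppose that the support of a member contains a line $\ell$, which we parametrize by arc length. By (\ref{S2}), the function $t\mapsto f_{\ell(t)}(r)$ has period $r$. Given $t,t'$ and $r<r'$ with $r'/r$ irrational, choose integers $i,i'$ with $|t+ir-t'-i'r'|<r'-r$. Then
\[
f_{\ell(t)}(r)=f_{\ell(t+ir)}(r)\le f_{\ell(t'+i'r')}(r')=f_{\ell(t')}(r')~.
\]
Letting $r'\downarrow r$ shows that $f_y$ is the same function $f$ for all $y\in\ell$. By (\ref{S2}) again,
\begin{equation}\label{line}
f_y(r)=f(r)\qquad\text{for all $y\in S$ and $r\ge\dist(y,\ell)$}~.
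\end{equation}

\medskip\noindent\emph{Step 6. Supports are path connected.}
We first show that no member has $0\in S\subset\{w:\ip{w}{a}\ge0\}$ with $a\in\D\setminus\{0\}$. Suppose that one does. By Step 3, (d) and (e), a microset of $S\cap a^\perp$ contains a line. The corresponding limit of measures is a member $\nu$ that is carried by the same half-space and whose support contains a line $\ell\subset a^\perp$. After a translation and a dilation, $0\in\ell$ and $\spt\nu$ contains a point of norm $3/2$ outside $a^\perp$.

Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\psi'<0$ on $(1,2)$. By (\ref{line}), the function
\[
P(y)=\int\psi(|y-w|)\,\nu(dw)=\int_1^2|\psi'(r)|f_y(r)\,dr
\]
is constant on $\spt\nu\cap B_{0,1}$. But $\ip{\nabla P(0)}{a}=\int|\psi'(|w|)|\,\ip{w}{a}\,|w|^{-1}\nu(dw)>0$, which contradicts (a).

By compactness and the rescaling used in Step 4, it follows that (\ref{descent}) holds for $T=S$, with one constant $c>0$ for all unit vectors $a\in\D$. Given distinct $x,y\in S$, apply it with $a=(x-y)/|x-y|$ and $r\le c|x-y|$. The resulting point $w\in S\cap B_{x,r}$ satisfies $|w-y|\le|x-y|-cr/2$. Iterating and letting $r\to0$ produces a Lipschitz path in $S$ from $x$ to $y$.

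\medskip\noindent\emph{Step 7. Conclusion.}
By Step 3 and (e), the support $S$ of some member $\nu$ contains a line $\ell$. Fix $r_0>0$. Suppose that $\Gamma\subset S$ is connected and unbounded, and that $f_y=f$ on $[r_0,\infty)$ for all $y\in\Gamma$. If $w\in S$ is within distance $r_0$ of $\Gamma$, then $\Gamma$ has a point at every distance $r\ge r_0$ from $w$. So $f_w=f$ on $[r_0,\infty)$ by (\ref{S2}). Starting from $\ell$, finitely many such steps along a path reach any point of $S$. As $r_0$ is arbitrary, $f_y=f$ for all $y\in S$.

By Step 2, $f$ grows polynomially. So $P(y)=\int e^{-|y-w|^2}\nu(dw)$ is real analytic on $\R^k$, and it is constant on $S$. Applying (a) repeatedly, all derivatives of $P$ vanish on $S$. Hence $P$ is constant, and taking Fourier transforms shows that $\nu$ is a multiple of Lebesgue measure on $\R^k$. \qed

\subsubsection*{End of the proof.}

We show that $\mu$ has a flat tangent measure of positive dimension at almost every $x$ where both moments converge. Let $\cal F$ be the compact set of flat measures of positive dimension that give mass $1$ to $B_{0,1}$, and metrize the convergence of Radon measures. If the claim fails, then by Lemma \ref{lem:mom} we can find $G$ satisfying (\ref{onG}) and $\delta>0$ such that
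\[
\dist(c\mu_{x,r},{\cal F})\ge\delta\qquad\text{for all } x\in G,\ r\le\delta,\ c>0~.
\]
By Lemma \ref{lem:sym} and Proposition \ref{prop:rigid}, some $G$-limit belongs to $\cal F$. Since $0$ is in its support, the centers $x_i$ may be moved into $G$ without changing the limit. This is a contradiction.

So let $c_i\mu_{x,r_i}$ converge to a $k$-flat measure. Then $z_i=1/c_i\to0$, and $m_1(x)\le1$ by Lemma \ref{lem:mom}. Lemma \ref{lem:flat} and (\ref{kar}) show that every moment of $V_n$ that converges has the corresponding moment of $Z_k$ as its limit. This proves (i) and identifies the limit in (ii).

In case (ii), (\ref{flower}) gives $\liminf_{r\to0}\mu(B_{x,2r})/\mu(B_{x,r})\ge h_{j,k}^{-1/j}$ for every $j$. By Lemma \ref{lem:tail} the lower limit is at least $2^k$, and this value is attained along $r_i$. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

\subsubsection*{Sufficiency.}

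At a uniform point, $\mu(B_{x,r})$ is regularly varying with index $d$. So there is $r(z)\to0$ with $\mu_{x,r(z)}/z\to\lambda/\lambda(B_{0,1})$. For large $K$ and small $z$, each cone at $x$ has mass greater than $z$ inside $B_{x,Kr(z)}$. By (\ref{cone}), $I_z(x)\subset B_{x,Kr(z)}$. Lemma \ref{lem:flat} and (\ref{kar}) now give convergence of all moments.

\subsubsection*{Necessity.}

Let $G$ be a compact set on which $H_j(x,z)/z^j\to h_{j,d}$ uniformly for each $j$. It is enough to show that every point $x$ typical for $G$ is uniform. Let $\nu=\lim\nu_i$, with $\nu_i=c_i\mu_{x,r_i}$, be a tangent measure at $x$. We first prove that $\nu$ is a multiple of $\lambda$. To do so we compare two inequalities, one from the high moments and one from the mean.

Every $p\in\spt\nu$ is a limit of points $p_i\in(G-x)/r_i$. Apply (\ref{flower}) at these points and let $i\to\infty$, then $j\to\infty$. By Lemma \ref{lem:tail},
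\begin{equation}\label{high}
2^d\nu(A^\circ)\le\nu(\Phi_p(A))\qquad\text{for all closed balls $A$ and all $p\in\spt\nu$}~,
\end{equation}
where $A^\circ$ is the interior of $A$. Taking $A=B_{p,r}$ shows that $\nu(B_{p,r})/r^d$ does not increase when $r$ is halved. So $\nu$ has a locally bounded density $g$, and at almost every point $g$ is at most its average over each ball centered there. (Outside $\spt\nu$ this is trivial.) Hence the distributional Laplacian of $g$ is a nonnegative measure.

When $\Delta g$ is a locally finite measure, $g\in W^{1,1}_{\rm loc}$ and $\nabla g$ is differentiable in the $L^1$ sense almost everywhere. For $d\ge2$ this is due to Alberti, Bianchini and Crippa \cite{ABC}; see also \cite{APR}. For $d=1$ it is Lebesgue's theorem on monotone functions. By the Poincar\'e inequality, summed over dyadic radii, at almost every $p$ the function $g$ then differs from a quadratic polynomial by $o(r^{d+2})$ in $L^1(B_{p,r})$. This polynomial has value $g(p)$ and gradient $\nabla g(p)$ at $p$.

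Fix such a point with $g(p)>0$, and move it to the origin. After multiplying $\nu$ by a constant, $|\nu-\pi|(B_{0,r})=o(r^{d+2})$, where $\pi$ has density
\[
1+\ip{b}{y}+Q(y)
\]
with respect to $\lambda/\lambda(B_{0,1})$. Here $b=\nabla g(0)/g(0)$ and $Q$ is a quadratic form. Let $\tau=\Delta Q$, let $\omega$ be uniform on the unit sphere, and put $\xi=\ip{b}{\omega}$. Then $\EXP\xi=0$, $\EXP\xi^2=|b|^2/d$ and $\EXP Q(\omega)=\tau/(2d)$. Integration gives
\begin{equation}\label{ball}
\pi(B_{y,s})=s^d\Big(1+\ip{b}{y}+Q(y)+\frac{\tau s^2}{2(d+2)}\Big)~,
\end{equation}
and a star-shaped set with radial function $s=s(\omega)$ has $\pi$-measure
\begin{equation}\label{star}
\EXP\Big[s^d\Big(1+\frac{d}{d+1}s\xi+\frac{d}{d+2}s^2Q(\omega)\Big)\Big]~.
\end{equation}

First, for $\kappa\in\R$, let $A$ be the ball with center $-\kappa r^2b$ and radius $r$. For small $r$, the set $\Phi_0(A)$ has radial function $2r(1-\kappa r\xi)$. By (\ref{ball}) and (\ref{star}),
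\begin{align*}
\frac{\pi(A)}{r^d}&=1+r^2\Big(-\kappa|b|^2+\frac{\tau}{2(d+2)}\Big)+o(r^2)~,\\
\frac{\pi(\Phi_0(A))}{(2r)^d}&=1+r^2\Big(\frac{d-1}2\kappa^2|b|^2-2\kappa|b|^2+\frac{4\tau}{2(d+2)}\Big)+o(r^2)~.
\end{align*}
So (\ref{high}) implies
\begin{equation}\label{first}
\frac{3\tau}{2(d+2)}\ge\Big(\kappa-\frac{d-1}2\kappa^2\Big)|b|^2\qquad\text{for all }\kappa~.
\end{equation}

Second, for a large $K$ and all small $r$, the interior of each cone has $\nu$-measure greater than $r^d$ in $B^\circ_{0,Kr}$. By (\ref{cone}), the sets $I_{r^d}(p_i)$ formed with $\nu_i$ eventually lie in $B_{p_i,Kr}$. Their $\nu_i$-measures tend to $r^d$. Since the mass of an open ball is lower semicontinuous,
\begin{align*}
r^d&\le\nu\{y\in B_{0,Kr}:\nu(B^\circ_{y,|y|})\le r^d\}\\
&\le\pi\{y\in B_{0,Kr}:\pi(B_{y,|y|})\le r^d+o(r^{d+2})\}+o(r^{d+2})~.
\end{align*}
By (\ref{ball}), the last set is star-shaped with radial function $s=r-r^2\xi/d+O(r^3)$. Solve (\ref{ball}) with $y=s\omega$ for $s^d$ and insert the result in (\ref{star}). The $\pi$-measure of the set, divided by $r^d$, is then
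\[
\EXP\Big[1-\frac{s\xi}{d+1}+\frac{s^2\xi^2}{d+1}-\frac{2s^2Q(\omega)}{d+2}-\frac{\tau s^2}{2(d+2)}\Big]+o(r^2)
=1+r^2\Big(\frac{|b|^2}{d^2}-\frac{\tau}{2d}\Big)+o(r^2)~.
\]
Therefore $\tau\le2|b|^2/d$.

If $b\ne0$, this bound and (\ref{first}) give $\kappa-(d-1)\kappa^2/2\le3/(d(d+2))$ for all $\kappa$. That is false for $d=1$. For $d\ge2$ it is false at $\kappa=1/(d-1)$, because $d(d+2)-6(d-1)=(d-2)^2+2>0$. So $\nabla g=0$ almost everywhere on $\{g>0\}$. The same holds on $\{g=0\}$ for any Sobolev function, and hence $g$ is constant.

It remains to show that $q(r)=\mu(B_{x,2r})/\mu(B_{x,r})$ stays bounded as $r\to0$. The measures $\mu_{x,r}/\mu(B_{x,r})$ are then relatively compact, and their only possible limit is $\lambda/\lambda(B_{0,1})$. Suppose that $q>2^{d+1}$ at arbitrarily small radii. Since $x$ has a tangent measure, there are $s_i\to0$ with $q(ts_i)\to2^d$ locally uniformly in $t>0$. So we can choose $r_i=o(s_i)$ with $q(r_i)>2^{d+1}$ and $q\le2^{d+1}$ on $[2r_i,s_i]$. A subsequence of $\mu_{x,r_i}/\mu(B_{x,2r_i})$ converges to a tangent measure, and along it $q(r_i)\to2^d$. This is a contradiction. \qed

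\subsection{Proof of Theorem \ref{thm:rect}}

For $\mu$-almost all $x\in E$, the measures $r^{-k}\mu_{x,r}$ converge to a $k$-flat measure. This follows from \cite[Theorem 2.83]{AFP}, applied to $\mu|_E$, and from the density theorem. By Lemma \ref{lem:flat} and (\ref{kar}), it suffices to show that for almost all $x\in E$ there is $K$ with
\begin{equation}\label{far}
\mu\big(I_z(x)\setminus B_{x,Kz^{1/k}}\big)=o(z)~.
\end{equation}

Suppose that this fails on a set $G$ as in Lemma \ref{lem:ties}. We may assume that $\mu(B^\circ_{x,r})\ge cr^k$ for all $x\in G$ and all small $r$. Put
\[
r_z=(2z/c)^{1/k}~,\qquad\delta(y)=\dist(y,G)~,\qquad M(y)=\mu(B^\circ_{y,\delta(y)})~.
\]
Let $x\in G$ and $y\in I_z(x)$. Then $M(y)\le z$. Also $\delta(y)\ge|y-x|-r_z$, because $D_y$ cannot contain an open ball of radius $r_z$ centered in $G$.

Let $F_z(x)=I_z(x)\setminus B_{x,4r_z}$. If $y,y'\in F_z(x)$ lie in the same cone at $x$ and $|y'-x|\le|y-x|$, then (\ref{cone}) gives $|y-y'|<\delta(y)$. The argument that proved (\ref{cone2}) now shows that, for every $\epsilon\in(0,1)$,
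\[
\mu\{y\in F_z(x):M(y)\le\epsilon z\}\le\gamma\epsilon z~.
\]
On the other hand, summing over small powers $z$ of $2$ and using Lemma \ref{lem:ties},
\[
\sum_z\frac1z\int_G\mu\{y\in I_z(x):M(y)>\epsilon z\}\,\mu(dx)\le\sum_z\mu\{y:\epsilon z<M(y)\le z\}\le1+\log_2\frac1\epsilon~.
\]
Hence $\mu(F_z(x))=o(z)$ along powers of $2$, for almost all $x\in G$. Since $I_z(x)$ increases with $z$, this gives (\ref{far}), a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:helix}}

We iterate the spiral perturbation of Nash \cite{Nash}. For $a>0$ let
\[
\chi(h)=\big(1+4a^2h^{-2}\sin^2(h/2)\big)^{1/2}~,
\]
so that $h\chi(h)$ is the length of a chord of the helix $(t,a\cos t,a\sin t)$ with parameter increment $h$. We have $|h\chi'(h)/\chi(h)|\le Ca^2\min(h^2,1/h)$. Fix $a$ so small that, whenever $\omega_j\ge2\omega_{j-1}>0$ for all $j$, the function $\varphi(h)=h\prod_{j\ge1}\chi(\omega_jh)$ satisfies
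\begin{equation}\label{phi}
1/2\le h\varphi'(h)/\varphi(h)\le3/2~.
\end{equation}

Let $\Gamma_0(t)=(t,0,0)$ for $0\le t\le1$, and $\omega_0=1$. Given a smooth embedded arc $\Gamma_{j-1}$ with a smooth orthonormal normal frame $N_1,N_2$, define
\[
\Gamma_j(t)=\Gamma_{j-1}(t)+\frac{a|\Gamma_{j-1}'(t)|}{\omega_j}\big(N_1(t)\cos\omega_jt+N_2(t)\sin\omega_jt\big)~,
\]
\[
q_j(s,t)=\frac{|\Gamma_j(s)-\Gamma_j(t)|}{\chi(\omega_j|s-t|)\,|\Gamma_{j-1}(s)-\Gamma_{j-1}(t)|}~.
\]
The function $q_j$ extends continuously to the diagonal, and it tends to $1$ uniformly as $\omega_j\to\infty$. Indeed, if $\omega_j|s-t|\to\infty$, the perturbation is negligible and $\chi\to1$. If $\omega_j|s-t|$ stays bounded, freezing $\Gamma'_{j-1}$, $N_1$ and $N_2$ at $t$ gives an exact helix, with error $O(|s-t|/\omega_j)$.

Choose $\omega_j\ge2^j\omega_{j-1}$ so large that $|\log q_j|\le2^{-j}$ and $|\Gamma_j-\Gamma_{j-1}|\le2^{-j}$. The limit curve $\Gamma$ satisfies
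\begin{equation}\label{chord}
|\Gamma(s)-\Gamma(t)|=q(s,t)\,\varphi(|s-t|)~,
\end{equation}
where $q=\prod_jq_j$ is continuous and positive. Let $\mu$ be the image of the uniform distribution under $\Gamma$, and let $x=\Gamma(t)$ with $0<t<1$.

By (\ref{phi}) and (\ref{chord}), $\mu(D_{\Gamma(s)})\ge c|s-t|$ for some $c>0$ and all $s$. Moreover, as $s\to t$, the set $\Gamma^{-1}(D_{\Gamma(s)})$ lies between two intervals centered at $s$ with radii $(1\pm o(1))|s-t|$. Hence $H_j(x,z)/z^j\to h_{j,1}$ for every $j$, and $V_n$ converges in distribution to $Z_1$.

Finally, since $\omega_j/\omega_{j-1}\to\infty$, we have $\varphi(h/\omega_j)/\varphi(1/\omega_j)\to h\chi(h)/\chi(1)$. By (\ref{phi}) and (\ref{chord}), a subsequence of the curves
\[
h\mapsto\frac{\Gamma(t+h/\omega_j)-x}{q(t,t)\,\varphi(1/\omega_j)}
\]
converges locally uniformly to a curve that has the chord lengths of a circular helix and is therefore congruent to one. The same two relations show that only bounded $h$ contribute to any bounded region. So arc length on this helix is a tangent measure of $\mu$ at $x$. \qed

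\end{document}
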